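\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\gl}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\gamb}{\bar{\gamma}}
\newcommand{\kb}{\bar{k}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf On the solidarity of polynomial decay rates \\ for absorbing Markov chains}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

The transition probabilities within an irreducible class of an absorbing continuous-time Markov chain share one exponential rate of decay. Pollett conjectured that they also share its polynomial correction: if the correction for one pair of states is regularly varying with index less than $-1$, then the correction for every other pair is asymptotic to a constant multiple of it. We disprove the conjecture and identify the rates for which its conclusion is valid. A regularly varying correction passes from one pair to all pairs, in every chain, if and only if it is \emph{not} integrable.

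The counterexamples are birth-and-death chains on the integers with bounded rates. One of them has exactly the absorption time of the $M/M/1$ queue and yet no limiting conditional distribution. The conjecture also fails for simple random walk on a tree of maximum degree three.

Finally, we determine the locally finite graphs on which the conjecture holds for all chains with bounded rates. They are the graphs without two disjoint rays.

\bigskip
\begin{small}
\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 60J27; secondary 60J35, 47B36.
\end{small}

\section{Introduction and summary}
\label{S:intro}

In this paper a \emph{chain} is a continuous-time Markov chain~$X$ with a standard transition function $(p_{ij}(t))$ on a countable set $C \cup \{\partial\}$, where $C$ is irreducible, $\partial$ is absorbing, and the absorption time~$T$ is almost surely finite. Kingman~\cite{Kingman} showed that there is a single number $\gl \geq 0$, the \emph{decay parameter}, such that $t^{-1} \log p_{ij}(t) \to -\gl$ for all $i, j \in C$. What remains after this rate is removed is the semigroup
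$$
g_{ij}(t) := e^{\gl t} p_{ij}(t), \quad i, j \in C.
$$
The chain is \emph{$\gl$-transient} if these functions are integrable. In many examples they decay like a common power of~$t$. For the $M/M/1$ queue stopped at the end of a busy period, the power is $t^{-3/2}$ (Seneta~\cite{Seneta}).

Pollett~\cite{Pollett22} asked whether Kingman's solidarity theorem extends to such corrections. We state the conjecture in the form given in \cite[Conjecture~1.1]{Pollett26}. Recall that a positive measurable function~$r$ is \emph{regularly varying} with index~$-\kappa$ if $r(ct)/r(t) \to c^{-\kappa}$ as $t \to \infty$ for every $c > 0$, and \emph{slowly varying} if $\kappa = 0$.

\begin{conjecture}[{\bf \cite{Pollett22, Pollett26}}] \label{C:P}
Consider a $\gl$-transient chain such that, for some $a, b \in C$, the function $g_{ab}$ is regularly varying with index $-\kappa < -1$. Then there are a slowly varying function~$L$ and constants $c_{ij} > 0$ such that
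$$
g_{ij}(t) \sim c_{ij}\, t^{-\kappa} L(t) \quad \mbox{for all $i, j \in C$}.
$$
\end{conjecture}

Given the hypothesis, the conclusion is equivalent to the \emph{ratio limit property}
\begin{equation}
\label{RLP}
\lim_{t \to \infty} \frac{p_{ij}(t)}{p_{ab}(t)} \mbox{ exists in $(0, \infty)$ for all $i, j \in C$}.
\end{equation}
Pollett~\cite{Pollett26} establishes the conclusion for several families, including birth-and-death chains on a half-line. For a general chain he uses the Chapman--Kolmogorov inequalities
\begin{equation}
\label{CK}
g_{ia}(1)\, g_{ab}(t-2)\, g_{bj}(1) \leq g_{ij}(t) \leq \frac{g_{ab}(t+2)}{g_{ai}(1)\, g_{jb}(1)}, \quad t \geq 2,
\end{equation}
to show that the ratios in~\eqref{RLP} are bounded away from~$0$ and~$\infty$. Their convergence is left open there.

Our main result shows that the conjecture is false for every $\kappa > 1$ and every $\gl \geq 0$, and that integrability is exactly the obstruction.

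\begin{theorem} \label{T:rates}
Let $r$ be regularly varying.
\smallskip

\noindent
\emph{(a)} Suppose that $\int^{\infty} r(t)\,dt = \infty$. Then every chain with $g_{ab} \sim c\,r$ for some $a, b \in C$ and $c > 0$ satisfies~\eqref{RLP}, and the limits have the form $x_i m_j$.
\smallskip

\noindent
\emph{(b)} Suppose that $\int^{\infty} r(t)\,dt < \infty$, and let $\gl \geq 0$. Then there is a birth-and-death chain on $C = \ZZ$, with bounded rates, decay parameter~$\gl$, and absorption only from state~$0$, such that $g_{00} \sim c\,r$ for some $c > 0$, while none of the functions $g_{ij}$ with $ij \geq 0$ and $(i, j) \neq (0, 0)$ is regularly varying.
\end{theorem}

Part~(b) also disposes of the earlier formulations described in~\cite{Pollett26}, in which either $L$ is allowed to depend on the pair of states or $L$ is constant.

Counterexamples can be found close to the most familiar chains:

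\begin{theorem} \label{T:examples}
\ \\
\emph{(a)} Let $0 < \alpha < \beta$. There is a birth-and-death chain on~$\ZZ$, absorbed only from state~$0$, with the following properties. Its rates away from and toward the origin tend to~$\alpha$ and~$\beta$, respectively, as $|i| \to \infty$. From state~$0$, its absorption time has exactly the distribution of the $M/M/1$ busy period with arrival rate~$\alpha$ and service rate~$\beta$, and $g_{00}(t) \sim c\,t^{-3/2}$. For every initial state, the conditional laws of $X(t)$ given $T > t$ are tight as $t \to \infty$ but do not converge.
\smallskip

\noindent
\emph{(b)} There is a tree of maximum degree three on which rate-one simple random walk, absorbed at one leaf, satisfies $p_{00}(t) \sim c\,t^{-3/2}$ at a vertex~$0$ but does not satisfy~\eqref{RLP}.
\end{theorem}

The contrast between the half-line and the line accounts for what happens on every locally finite graph. The \emph{transition graph} of a chain with rates $q_{ij}$ joins distinct $i, j \in C$ when $q_{ij} + q_{ji} > 0$. A \emph{ray} is a one-way infinite path with no repeated vertex, and rays are \emph{disjoint} if they have no common vertex.

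\begin{theorem} \label{T:graphs}
Let $\Gc$ be an infinite, connected, locally finite graph.
\smallskip

\noindent
\emph{(a)} If $\Gc$ does not contain two disjoint rays, then every chain with bounded rates and transition graph~$\Gc$ satisfies~\eqref{RLP}.
\smallskip

\noindent
\emph{(b)} Suppose that $\Gc$ contains two disjoint rays, and let $r$ and $\gl$ be as in Theorem~\ref{T:rates}(b). Then there is a reversible chain with bounded rates, decay parameter~$\gl$, and transition graph~$\Gc$ such that $g_{aa} \sim c\,r$ for some state~$a$ and some $c > 0$, while $g_{bb}$ is not regularly varying for some neighbor~$b$ of~$a$.
\end{theorem}

The affirmative parts of Theorems~\ref{T:rates} and~\ref{T:graphs} rest on known ideas. The first adapts the ratio limit theorems of Orey~\cite{Orey} and Pruitt~\cite{Pruitt} for recurrent and $R$-recurrent chains. The second derives ratio limits from uniqueness of positive eigenfunctions, as do Kesten~\cite{Kesten} and Pinchover~\cite{Pinchover}. The main contribution here is the two converses.

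Without a hypothesis on $g_{ab}$, property~\eqref{RLP} is known to fail even under reversibility. Kesten~\cite{Kesten} gave a chain on~$\ZZ$ with no limiting conditional distribution, and Foley and McDonald~\cite{FM} used two half-lines joined at a hub to show that such a limit can depend on the initial state. The related conjecture of Davies~\cite{Davies} on heat kernels was disproved by Kozma~\cite{Kozma} for graphs and by Li~\cite{Li} for two-ended warped products. We borrow from these examples the idea of letting two ends compete. The earlier examples of nonconvergence let the ends dominate in turn, and are not designed to yield an asymptotic formula for any entry. For Conjecture~\ref{C:P} the fluctuations of the two ends must cancel in one entry while surviving in the others.

We obtain the cancellation from spectral theory. Deleting~$0$ from~$\ZZ$ leaves two half-lines, which are described by measures $\nu_+$ and $\nu_-$. Three facts about them will be used:
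\begin{enumerate}
\item[(i)] The two measures can be prescribed separately.
\item[(ii)] The function $g_{00}$ depends on them only through $\nu_+ + \nu_-$.
\item[(iii)] In the $\gl$-transient case, other entries depend, to first order, on how this sum is divided between the two ends near the bottom of the spectrum.
\end{enumerate}
We therefore start with a well-behaved chain on a half-line and divide its measure in proportions that oscillate.

Section~\ref{S:line} makes (i)--(iii) precise and gives a necessary and sufficient condition for the conjecture to hold for a birth-and-death chain on~$\ZZ$ with $a = b = 0$. Theorems~\ref{T:rates} and~\ref{T:examples} are proved in Sections~\ref{S:rates} and~\ref{S:examples}. Section~\ref{S:general} treats general transition graphs.

\section{Birth-and-death chains on the integers}
\label{S:line}

It is convenient to work with symmetric matrices. Let $C$ have a distinguished state~$0$. Call a matrix~$H$ \emph{admissible} if it is symmetric and bounded on $\ell^2(C)$, its off-diagonal entries are nonpositive, and the graph joining distinct $i$ and $j$ when $H_{ij} < 0$ is connected and locally finite. Write
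$$
\gam_{ij}(t) := e^{-tH}(i, j), \qquad \gam := \gam_{00}.
$$
These functions are positive for $t > 0$. Call an admissible matrix \emph{regular} if $\gam$ is integrable and regularly varying. The index is then at most $-1$, so $\gam(t) \to 0$.

Our first lemma is the usual Doob transform by a potential.

\begin{lemma} \label{L:chain}
Let $H$ be regular, let $\gl \geq 0$, and put $h_i := \int_0^{\infty} e^{-\gl t} \gam_{i0}(t)\,dt$. Then $(H + \gl I) h = \delta_0$, and
$$
q_{ij} := -(H + \gl I)_{ij}\, h_j / h_i, \quad i, j \in C,
$$
defines a reversible chain with bounded rates and decay parameter~$\gl$. The chain is absorbed only from state~$0$, at rate $1/h_0$, and $g_{ij} = \gam_{ij}\, h_j / h_i$.
\end{lemma}

\begin{proof}
Since $\gam_{0i}(1) \gam_{i0}(t) \leq \gam(t+1)$, the function $\gam_{i0}$ is integrable and tends to~$0$. Thus $0 < h_i < \infty$, and integrating the derivative of $e^{-\gl t} \gam_{i0}(t)$ gives $(H + \gl I) h = \delta_0$. So $Q = (q_{ij})$ has nonnegative off-diagonal entries, a bounded diagonal, and row sums $-\delta_{i0}/h_0$. It is reversible with respect to $(h_i^2)$. Comparison of power series gives $p_{ij}(t) = e^{-\gl t} \gam_{ij}(t) h_j / h_i$, and the decay parameter is~$\gl$ because $\gam$ is regularly varying. The probability of eventual absorption from~$i$ is $h_0^{-1} \int_0^{\infty} p_{i0}(t)\,dt = 1$.
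\end{proof}

Next we record a form of the standard convolution estimate for heavy tails; compare Chover, Ney, and Wainger~\cite{CNW}. Suppose that $\gam$ is a positive, continuous, nonincreasing, integrable, regularly varying function on $[0, \infty)$. Let $\Ac$ be the set of continuous functions~$f$ on $[0, \infty)$ such that $f / \gam$ is bounded and
$$
f(t+s) - f(t) = o(\gam(t)) \quad \mbox{as $t \to \infty$, for each $s > 0$}.
$$
We do not require $f / \gam$ to converge. Write $\bar f := \int_0^{\infty} f(t)\,dt$, and put
$$
B := 2 \gamb \sup_{t \geq 0} \frac{\gam(t/2)}{\gam(t)} < \infty.
$$

\begin{lemma} \label{L:conv}
We have $\gam * \gam \leq B \gam$. If $f_0, \dots, f_n \in \Ac$, then their convolution belongs to~$\Ac$ and
\begin{equation}
\label{conv}
f_0 * \cdots * f_n = \sum_{l = 0}^n f_l \prod_{m \neq l} \bar f_m + o(\gam).
\end{equation}
\end{lemma}

\begin{proof}
Split each convolution integral at $t/2$. The first assertion is then immediate. Moreover,
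$$
\int_0^{t/2} f_0(s)\, \frac{f_1(t-s) - f_1(t)}{\gam(t)}\,ds \to 0
$$
by dominated convergence, since the fraction is uniformly bounded for $s \leq t/2$ and tends to~$0$ for fixed~$s$. Hence $\int_0^{t/2} f_0(s) f_1(t-s)\,ds = \bar f_0 f_1(t) + o(\gam(t))$. The other half is treated by symmetry. This gives~\eqref{conv} for $n = 1$, which implies $f_0 * f_1 \in \Ac$. The rest follows by induction.
\end{proof}

Now let $H$ be admissible and tridiagonal on $C = \ZZ$. Put $d := H_{00}$ and $z_{\pm} := -H_{0, \pm 1} > 0$. Let $H_+$ and $H_-$ be the submatrices indexed by the positive and the negative integers. Let $\nu_{\pm}$ be $z_{\pm}^2$ times the spectral measure of $H_{\pm}$ at $\pm 1$, so that
$$
k_{\pm}(t) := \int e^{-tx}\, \nu_{\pm}(dx) = z_{\pm}^2\, e^{-t H_{\pm}}(\pm 1, \pm 1).
$$
Finally, set
$$
\nu := \nu_+ + \nu_-, \qquad k := k_+ + k_-, \qquad W := k_+ / k.
$$

Fact~(i) of Section~\ref{S:intro} is Favard's theorem (see \cite[Chapter~1]{Simon}): the spectral measures at the endpoint of admissible tridiagonal matrices on a half-line are precisely the probability measures with bounded infinite support. Consequently any real~$d$, together with any two finite measures $\nu_{\pm}$ having bounded infinite support, comes from an admissible tridiagonal~$H$ on~$\ZZ$.

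For fact~(ii), restrict the equation $\frac{d}{dt} e^{-tH} = -H e^{-tH}$ to the positive, or to the negative, rows and solve by variation of constants. Columns~$0$ and~$1$ give
\begin{equation}
\label{duhamel}
z_{\pm} \gam_{\pm 1, 0} = k_{\pm} * \gam, \qquad z_+^2 \gam_{11} = k_+ + k_+ * k_+ * \gam.
\end{equation}
The $(0, 0)$ entry of the same equation now reads
\begin{equation}
\label{renewal}
\gam' + d\,\gam = k * \gam, \qquad \gam(0) = 1.
\end{equation}
Taking Laplace transforms, we see that $\gam$ is determined by~$d$ and~$\nu$. Equation~\eqref{renewal} holds equally for a matrix on $\{0, 1, \dots\}$, with $\nu_- = 0$.

Fact~(iii) is the following theorem.

\begin{theorem} \label{T:formula}
Let $H$ be regular and tridiagonal on~$\ZZ$. Then every $\gam_{ij}$ belongs to~$\Ac$, and $k \sim \gam / \gamb^2$. There are positive solutions $\phi_+$ and $\phi_-$ of $H \phi = 0$ such that, for all $i, j \in \ZZ$,
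\begin{equation}
\label{formula}
\frac{\gam_{ij}(t)}{\gam(t)} = W(t)\, \phi_+(i) \phi_+(j) + (1 - W(t))\, \phi_-(i) \phi_-(j) + o(1).
\end{equation}
They satisfy $\phi_+(0) = \phi_-(0) = 1$, and $\phi_+ / \phi_-$ is strictly increasing.
\end{theorem}

\begin{proof}
Let $\mu_{ij}$ be the $(i, j)$ spectral measure of~$H$. Since
$$
\gam_{ii}(t) \leq \gam(t+2) / \gam_{0i}(1)^2,
$$
each $\gam_{ii}$ is bounded, so each $\mu_{ii}$ is carried by $[0, \infty)$. Thus $H$, $H_+$, and $H_-$ are nonnegative definite, $\gam$ is nonincreasing, and $\gam_{ii} = O(\gam)$. From $|\mu_{ij}| \leq (\mu_{ii} + \mu_{jj})/2$ and $x e^{-tx} \leq t^{-1} e^{-tx/2}$ we get
\begin{equation}
\label{deriv}
\gam_{ij}(t) = O(\gam(t)), \qquad \gam_{ij}'(t) = O(\gam(t)/t).
\end{equation}
Hence $\gam_{ij} \in \Ac$. By~\eqref{duhamel} and its mirror image, $k_{\pm} = O(\gam)$, and the same argument gives $k_{\pm} \in \Ac$.

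Integrating~\eqref{renewal} yields
\begin{equation}
\label{dform}
d = \kb_+ + \kb_- + 1/\gamb.
\end{equation}
Applying Lemma~\ref{L:conv} to~\eqref{renewal} yields $d\,\gam = \kb\,\gam + \gamb\,k + o(\gam)$. Together these show that $k \sim \gam / \gamb^2$, and so $k_+ = W \gam / \gamb^2 + o(\gam)$. Now apply Lemma~\ref{L:conv} to~\eqref{duhamel}:
\begin{align*}
z_+ \gam_{10} &= \kb_+ \gam + \gamb\, k_+ + o(\gam) \\
&= \left[ W (\kb_+ + 1/\gamb) + (1 - W) \kb_+ \right] \gam + o(\gam), \\
z_+^2 \gam_{11} &= \kb_+^2 \gam + (1 + 2 \kb_+ \gamb)\, k_+ + o(\gam) \\
&= \left[ W (\kb_+ + 1/\gamb)^2 + (1 - W) \kb_+^2 \right] \gam + o(\gam).
\end{align*}
Accordingly, let $\phi_{\pm}$ solve the three-term recurrence $H \phi = 0$ with
$$
\phi_{\pm}(0) = 1, \qquad \phi_+(1) = (\kb_+ + 1/\gamb) / z_+, \qquad \phi_-(1) = \kb_+ / z_+.
$$
Then~\eqref{formula} holds for $i, j \in \{0, 1\}$.

Let $E(t)$ be the symmetric matrix of differences between the left side of~\eqref{formula} and the two main terms. By~\eqref{deriv}, each entry of $H E(t)$ tends to~$0$. Since $H$ is tridiagonal with nonzero entries next to the diagonal, a column of $E(t)$ tends to~$0$ entrywise as soon as two consecutive entries do. This applies first to columns~$0$ and~$1$. By symmetry, rows~$0$ and~$1$ then tend to~$0$, so it applies to every column. This proves~\eqref{formula}.

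It remains to check positivity and monotonicity. Row~$0$ of $H \phi_+ = 0$ and~\eqref{dform} give $\phi_+(-1) = \kb_- / z_-$. Take $h$ from Lemma~\ref{L:chain} with $\gl = 0$. It satisfies the recurrence at every $i \neq 0$, and $h_{\pm 1} / h_0 = \kb_{\pm} / z_{\pm}$ by~\eqref{duhamel}. Therefore $\phi_- = h / h_0 > 0$ on $\{i \geq 0\}$ and $\phi_+ = h / h_0 > 0$ on $\{i \leq 0\}$. The Wronskian
$$
|H_{i, i+1}| \left[ \phi_+(i+1) \phi_-(i) - \phi_+(i) \phi_-(i+1) \right]
$$
is independent of~$i$ and equals $1/\gamb > 0$. So $\phi_+ / \phi_-$ increases strictly from~$1$ as $i$ increases from~$0$, and $\phi_- / \phi_+$ increases strictly from~$1$ as $i$ decreases from~$0$. Both remaining assertions follow.
\end{proof}

Every birth-and-death chain on~$\ZZ$ with bounded rates, whatever its absorption rates, gives an admissible matrix by $H_{ii} := -q_{ii} - \gl$ and $H_{i, i+1} := -(q_{i, i+1}\, q_{i+1, i})^{1/2}$. If $\pi$ is a reversing measure, then $g_{ij} = (\pi_j / \pi_i)^{1/2} \gam_{ij}$. Theorem~\ref{T:formula} therefore yields a criterion.

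\begin{corollary} \label{C:criterion}
Consider a $\gl$-transient birth-and-death chain on~$\ZZ$ with bounded rates and with $g_{00}$ regularly varying. The following are equivalent:
\begin{enumerate}
\item[\rm (a)] The ratio limit property~\eqref{RLP} holds.
\item[\rm (b)] The ratio $p_{ij} / p_{00}$ converges for one pair $(i, j) \neq (0, 0)$ with $ij \geq 0$.
\item[\rm (c)] The ratio $\nu_+[0, x] / \nu[0, x]$ converges as $x \downarrow 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the pairs in~(b) we have $\phi_+(i) \phi_+(j) \neq \phi_-(i) \phi_-(j)$. So, by~\eqref{formula}, each of (a) and~(b) is equivalent to convergence of~$W$. Let $-\kappa$ be the index of~$k$. Karamata's Tauberian theorem \cite[Theorem~1.7.1$'$]{BGT} says that, for a finite measure~$\rho$ on $[0, \infty)$ and $c \geq 0$,
$$
\frac{1}{k(t)} \int e^{-tx} \rho(dx) \to c \quad \mbox{if and only if} \quad \frac{\rho[0, 1/t]}{k(t)} \to \frac{c}{\Gamma(1 + \kappa)}.
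$$
Apply this to $\nu$ and to $\nu_+$.
\end{proof}

\section{Proof of Theorem~\ref{T:rates}}
\label{S:rates}

We begin with the construction that divides one half-line into two.

\begin{lemma} \label{L:split}
Let $J$ be a regular tridiagonal matrix on $\{0, 1, \dots\}$. There is a regular tridiagonal matrix~$H$ on~$\ZZ$ with $e^{-tH}(0, 0) = e^{-tJ}(0, 0)$ for all $t \geq 0$, for which $1/4 \leq W \leq 3/4$ and
\begin{equation}
\label{osc}
W(t) = \tfrac12 + A \cos(\log t - \vartheta) + o(1)
\end{equation}
with constants $A > 0$ and~$\vartheta$.
\end{lemma}

\begin{proof}
Let $d$ and $\nu$ be the data appearing in~\eqref{renewal} for~$J$. As in the proof of Theorem~\ref{T:formula}, $J$ is nonnegative definite, so $\nu$ is carried by $[0, \infty)$. Define
\begin{equation}
\label{wdef}
w(x) := \tfrac12 + \tfrac14 \cos(\log x), \qquad \nu_+ := w\,\nu, \qquad \nu_- := (1 - w)\,\nu,
\end{equation}
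with $w(0) := 1/2$. Both measures have the same bounded infinite support as~$\nu$. Let $H$ be the matrix determined by $d$, $\nu_+$, and~$\nu_-$. Since $\nu_+ + \nu_- = \nu$, the matrices $H$ and $J$ have the same function~$\gam$. In particular $H$ is regular, and by Theorem~\ref{T:formula} the function~$k$ is regularly varying, with index $-\kappa \leq -1$, say. As $k(t) \to 0$, the measure~$\nu$ has no atom at~$0$.

Let $Y_t / t$ have distribution $e^{-tx} \nu(dx) / k(t)$. Then $W(t) = \EE\, w(Y_t / t) \in [1/4, 3/4]$. For $s \geq 0$,
$$
\EE\, e^{-s Y_t} = k((1 + s) t) / k(t) \to (1 + s)^{-\kappa},
$$
so $Y_t$ converges in law to the Gamma$(\kappa)$ distribution. With $\iota := \sqrt{-1}$, the function $y \mapsto y^{\iota}$ is bounded and continuous on $(0, \infty)$. Hence
$$
W(t) = \tfrac12 + \tfrac14 \operatorname{Re} \left[ t^{-\iota}\, \EE\, Y_t^{\iota} \right]
= \tfrac12 + \tfrac14 \operatorname{Re} \left[ t^{-\iota}\, \frac{\Gamma(\kappa + \iota)}{\Gamma(\kappa)} \right] + o(1).
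$$
This is~\eqref{osc}, and $A > 0$ because the gamma function has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rates}(b)]
Let $-\kappa \leq -1$ be the index of~$r$. For a sufficiently small $x_0 > 0$, let $\mu$ be the probability measure on $(0, x_0)$ with density proportional to $r(1/x)/x$. By Karamata's integration theorem \cite[Proposition~1.5.10]{BGT},
$$
\int_0^{1/t} r(1/x)\, \frac{dx}{x} = \int_t^{\infty} r(s)\, \frac{ds}{s} \sim \frac{r(t)}{\kappa}.
$$
The Tauberian theorem quoted above then gives $\int e^{-tx} \mu(dx) \sim c\, r(t)$ for some $c > 0$. So the admissible tridiagonal matrix~$J$ on $\{0, 1, \dots\}$ with spectral measure~$\mu$ at~$0$ is regular.

Take $H$ from Lemma~\ref{L:split} and then a chain from Lemma~\ref{L:chain}. We have $g_{00} = \gam \sim c\,r$. If $ij \geq 0$ and $(i, j) \neq (0, 0)$, then~\eqref{formula} and~\eqref{osc} give
$$
g_{ij}(t) / g_{00}(t) = c_1 + c_2 \cos(\log t - \vartheta) + o(1), \qquad c_1 > |c_2| > 0.
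$$
Call this ratio $R(t)$. Along the sequence $\log t = \vartheta + n \pi$, the quotient $R(e^{\pi} t) / R(t)$ has two different limit points. Thus $R$ is not regularly varying, and neither is~$g_{ij}$.
\end{proof}

\begin{remark}
(a) Assuming regular variation for \emph{all} pairs does not rescue the conjecture. Replace $w$ in~\eqref{wdef} by $\frac12 + \frac14 \cos \log \log (3 + 1/x)$. Then $w(y/t) - w(1/t) \to 0$ uniformly for $y$ in compact subsets of $(0, \infty)$, so $W(t) = w(1/t) + o(1)$. This function is slowly varying and does not converge. By~\eqref{formula}, every $g_{ij}$ is regularly varying with index~$-\kappa$, but~\eqref{RLP} fails.

(b) Listing the integers as $0, 1, -1, 2, -2, \dots$ turns the examples into chains on a half-line with jumps of size at most two.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:rates}(a)]
Let $M := g(1)$, a matrix with positive entries. For $n \geq 1$ define the first-entrance weights
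$$
f_i(n) := \sum_{i_1, \dots, i_{n-1} \neq a} M_{i i_1} M_{i_1 i_2} \cdots M_{i_{n-1} a}, \qquad x_i := \sum_{n \geq 1} f_i(n).
$$
By~\eqref{CK}, the series $U(z) := \sum_{n \geq 0} g_{aa}(n) z^n$ converges for $0 \leq z < 1$ and tends to infinity as $z \uparrow 1$. The renewal identity $\sum_n f_a(n) z^n = 1 - 1/U(z)$ then gives $x_a = 1$. Decomposing by the first step, we obtain $\sum_i M_{ai} x_i = 1$.

We claim that if nonnegative vectors $y(n)$, $n \in \ZZ$, satisfy
\begin{equation}
\label{super}
y(n+1) \geq M y(n) \quad \mbox{and} \quad y_a(n) = 1 \quad \mbox{for all $n$},
\end{equation}
then $y(n) = x$ for all~$n$. Indeed, $y_i(n) \geq M_{ia} + \sum_{j \neq a} M_{ij} y_j(n-1)$, and induction on~$N$ shows that $y_i(n) \geq f_i(1) + \cdots + f_i(N)$. Hence $y(n) \geq x$, and
$$
1 = y_a(n+1) \geq \sum_i M_{ai} y_i(n) \geq \sum_i M_{ai} x_i = 1.
$$
Since every $M_{ai}$ is positive, the claim follows. Let $m$ be the vector obtained in the same way from the transpose of~$M$ and the state~$b$.

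By~\eqref{CK}, any sequence of times tending to infinity has a subsequence along which
$$
g_{ij}(t + n) / g_{ab}(t) \to K_{ij}(n) \in (0, \infty) \quad \mbox{for all $i, j \in C$ and $n \in \ZZ$}.
$$
Regular variation gives $K_{ab}(n) = 1$. Fatou's lemma gives $K(n+1) \geq M K(n)$ and $K(n+1) \geq K(n) M$. Column~$b$ therefore satisfies~\eqref{super}, so $K_{ib}(n) = x_i$. Row~$i$, divided by~$x_i$, then satisfies the transposed form of~\eqref{super}, so $K_{ij}(n) = x_i m_j$. The limit does not depend on the subsequence, and~\eqref{RLP} follows.
\end{proof}

\section{Proof of Theorem~\ref{T:examples}}
\label{S:examples}

\begin{proof}[Proof of part~(a)]
During an $M/M/1$ busy period, the number of waiting customers is a birth-and-death chain on $\{0, 1, \dots\}$, absorbed from~$0$ at rate~$\beta$. Put $\sigma := (\alpha \beta)^{1/2}$ and $\gl := \alpha + \beta - 2 \sigma > 0$. The return probability of this chain at~$0$ is $e^{-\gl t} e^{-tJ}(0, 0)$, where $J$ has diagonal entries $2 \sigma$ and neighboring entries~$-\sigma$. The spectral measure of~$J$ at~$0$ is the semicircle law on $[0, 4 \sigma]$. So $\gam(t) \sim c\,t^{-3/2}$, the matrix $J$ is regular, and $\nu$ is $\sigma^2$ times the same semicircle law. The busy period has density $\beta e^{-\gl t} \gam(t)$.

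Construct $H$ by Lemma~\ref{L:split}, and a chain by Lemma~\ref{L:chain} with this value of~$\gl$. The busy period density integrates to one, so
\begin{equation}
\label{h0}
h_0 = (J + \gl I)^{-1}(0, 0) = 1 / \beta.
\end{equation}
The new chain is therefore absorbed from~$0$ at rate~$\beta$, and its absorption density from~$0$ is again $\beta e^{-\gl t} \gam(t)$.

For the limits of the rates we use Rakhmanov's theorem (\cite{Rakhmanov}; see also~\cite{Simon}). It says that if the spectral measure of an admissible tridiagonal matrix on a half-line is carried by $[0, 4 \sigma]$ and has an almost everywhere positive density there, then the diagonal entries tend to $2 \sigma$ and the neighboring entries to~$-\sigma$. This applies to $H_+$ and~$H_-$. Thus the submatrix $H^{(n)}$ of~$H$ indexed by $\{n+1, n+2, \dots\}$ converges in norm to~$J$, after a shift of indices. Restricting $(H + \gl I) h = \delta_0$, where $h \in \ell^2(\ZZ)$, to these indices gives
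$$
q_{n, n+1} = |H_{n, n+1}|\, \frac{h_{n+1}}{h_n} = H_{n, n+1}^2\, (H^{(n)} + \gl I)^{-1}(n+1, n+1) \to \frac{\sigma^2}{\beta} = \alpha,
$$
by~\eqref{h0}. The total rate $H_{nn} + \gl$ tends to $\alpha + \beta$, so $q_{n, n-1} \to \beta$. The negative half-line is handled in the same way.

Now fix an initial state~$i$. Since $\gam_{i0} \in \Ac$ is comparable with the nonincreasing function~$\gam$ for large~$t$, dominated convergence gives
$$
\PP_i(T > t) = \beta \int_t^{\infty} p_{i0}(s)\,ds \sim \frac{\beta}{\gl}\, p_{i0}(t).
$$
Combining this with~\eqref{formula} and~\eqref{h0}, we find
\begin{equation}
\label{cond}
\PP_i(X(t) = j \mid T > t) = W_i(t)\, \pi_+(j) + (1 - W_i(t))\, \pi_-(j) + o(1),
\end{equation}
where
$$
\pi_{\pm}(j) := \gl\, h_j\, \phi_{\pm}(j), \qquad W_i := \frac{W \phi_+(i)}{W \phi_+(i) + (1 - W) \phi_-(i)}.
$$
Here $W_i$ is a strictly increasing continuous function of~$W$, so it does not converge. As $\pi_+(1) \neq \pi_-(1)$, the conditional laws do not converge.

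Finally, for large~$c$ the matrix $cI - H$ is nonnegative and multiplies $\phi_{\pm}$ by~$c$. Summing the exponential series gives $\sum_j \gam_{0j}(t) \phi_{\pm}(j) = 1$, and integrating against $\gl e^{-\gl t}\,dt$ shows that $\pi_+$ and $\pi_-$ are probability distributions. Tightness now follows from~\eqref{cond}.
\end{proof}

For simple random walk we cannot prescribe spectral measures. Instead we slow the walk on each half-line by attaching leaves.

\begin{proof}[Proof of part~(b)]
Put
$$
v_{\pm}(x) := \tfrac74 \pm \tfrac14 \sin \log \log (x + 3), \qquad S_{\pm}(n) := \sum_{j = 1}^n \left( \tfrac12 v_{\pm}(j)^2 - 1 \right).
$$
Each summand lies in $[0, 1]$, so for $n \geq 1$ the number
$$
\ell_{\pm n} := \lfloor S_{\pm}(n) \rfloor - \lfloor S_{\pm}(n-1) \rfloor
$$
is $0$ or~$1$. The tree consists of~$\ZZ$, with $\ell_n$ leaves attached to each $n \neq 0$ and the absorbing leaf~$\partial$ attached to~$0$.

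For $s > 0$ let $u_n := \EE_n e^{-s \tau}$, where $\tau$ is the hitting time of~$0$. We claim that
\begin{equation}
\label{homog}
(1 - u_{\pm 1}) / \sqrt{s} = v_{\pm}(s^{-1/2}) + o(1) \quad \mbox{as $s \downarrow 0$}.
\end{equation}
Consider the plus sign; the other case is the same. The corresponding transform from a leaf attached to~$n$ is $u_n / (1 + s)$. So first-step analysis gives
$$
u_{n+1} - 2 u_n + u_{n-1} = s M_n u_n, \qquad M_n := 2 + \ell_n \frac{2 + s}{1 + s}, \quad n \geq 1.
$$
Let $U_s$ be the piecewise linear function on $[0, \infty)$ with $U_s(n \sqrt{s}) = u_n$. It is convex and nonincreasing, takes values in $[0, 1]$, and satisfies
\begin{equation}
\label{string}
U_s(x) = 1 - b_s x + \int_{[0, x]} (x - y)\, U_s(y)\, \rho_s(dy),
\end{equation}
where $b_s := (1 - u_1) / \sqrt{s}$ and $\rho_s := \sqrt{s} \sum_{n \geq 1} M_n \delta_{n \sqrt{s}}$.

Let $s \downarrow 0$ along any sequence on which $v_+(s^{-1/2})$ converges, say to~$v$. Since $v_+(y s^{-1/2}) \to v$ uniformly for $y$ in compact subsets of $(0, \infty)$,
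$$
\rho_s[0, x] = \sqrt{s} \sum_{1 \leq n \leq x / \sqrt{s}} v_+(n)^2 + o(1) \to v^2 x.
$$
Taking $x = 1$ in~\eqref{string} shows that the numbers $b_s$, which are the Lipschitz constants of the~$U_s$, are bounded. Along a subsequence, then, $b_s \to b$ and $U_s \to U$ locally uniformly. By~\eqref{string}, the limit satisfies $U'' = v^2 U$, $U(0) = 1$, and $U'(0) = -b$. It is bounded, so $U(x) = e^{-vx}$ and $b = v$. This proves~\eqref{homog}.

Denote Laplace transforms by hats. Since $v_+ + v_- = 7/2$,
$$
\hat p_{00}(s) = \left[ 1 + s - \tfrac13 (u_1 + u_{-1}) \right]^{-1} = 3 - \tfrac{21}{2} \sqrt{s} + o(\sqrt{s}).
$$
In particular, absorption from~$0$ has probability $\hat p_{00}(0) / 3 = 1$, and by irreducibility it is certain from every state. The function $(3 - \hat p_{00}(s)) / s$ is the Laplace transform of $t \mapsto \int_t^{\infty} p_{00}$, and $p_{00}$ is nonincreasing by reversibility. Karamata's Tauberian theorem and the monotone density theorem \cite[Section~1.7]{BGT} give
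$$
\int_t^{\infty} p_{00}(s)\,ds \sim \frac{21}{2 \sqrt{\pi}}\, t^{-1/2}, \qquad p_{00}(t) \sim \frac{21}{4 \sqrt{\pi}}\, t^{-3/2}.
$$
On the other hand, $\hat p_{10} = u_1 \hat p_{00}$, so $\hat p_{10}(0) = 3$ and
$$
(3 - \hat p_{10}(s)) / \sqrt{s} = \tfrac{21}{2} + 3 v_+(s^{-1/2}) + o(1).
$$
If $t^{3/2} p_{10}(t)$ converged, then the left side would converge as $s \downarrow 0$. The right side does not, so~\eqref{RLP} fails.
\end{proof}

\section{General transition graphs}
\label{S:general}

On the half-line one entry controls all the others. On the line, by Corollary~\ref{C:criterion}, one entry does not but two do. This leaves two questions about an infinite, connected, locally finite graph~$\Gc$:
\begin{enumerate}
\item[(a)] If the number of disjoint rays is bounded, do finitely many entries control the rest?
\item[(b)] Does a counterexample on a line inside~$\Gc$ survive when all the other edges of~$\Gc$ are given positive rates?
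\end{enumerate}
Both answers are affirmative, and together they prove Theorem~\ref{T:graphs}.

\subsection{Graphs with finitely many disjoint rays}

Theorem~\ref{T:graphs}(a) is the case $N = 1$ of the next result. Neither reversibility nor regular variation is assumed.

\begin{theorem} \label{T:finite}
Consider a chain with bounded rates whose transition graph is infinite and locally finite and does not contain $N + 1$ disjoint rays. Given $a, b \in C$, there are sets $F_1 \ni a$ and $F_2 \ni b$, each of at most~$N$ states, such that~\eqref{RLP} holds whenever $p_{ij} / p_{ab}$ converges for all $(i, j) \in F_1 \times F_2$.
\end{theorem}

\begin{proof}
Let $Q$ be the matrix of rates restricted to~$C$. We first show that
\begin{equation}
\label{logder}
g_{ij}'(t) / g_{ij}(t) \to 0.
\end{equation}
For large~$c$, the function $e^{ct} g_{ij}(t)$ is a power series with nonnegative coefficients. Its logarithm $\Phi(t)$ is therefore a convex function of $\log t$, and $\Phi(t) = ct + o(t)$ by the definition of~$\gl$. For $\eta > 1$, convexity gives
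$$
\frac{\Phi(t) - \Phi(t / \eta)}{\log \eta} \leq t\, \Phi'(t) \leq \frac{\Phi(\eta t) - \Phi(t)}{\log \eta}.
$$
Divide by~$t$, let $t \to \infty$, and then let $\eta \downarrow 1$. The result is $\Phi'(t) \to c$, which is~\eqref{logder}.

By~\eqref{logder} and~\eqref{CK}, every sequence of times tending to infinity has a subsequence along which $g(t) / g_{ab}(t)$ converges entrywise to a positive matrix~$K$. The backward and forward equations involve only finite sums, so every such limit satisfies
\begin{equation}
\label{biharm}
(Q + \gl I) K = 0 = K (Q + \gl I).
\end{equation}
In particular, the space $\mathcal{N}$ of all real solutions of $(Q + \gl I) u = 0$ contains a positive vector~$x$.

We claim that $\dim \mathcal{N} \leq N$. Let $F$ be a nonempty finite set of states. If for every~$n$ there were $N + 1$ disjoint paths from~$F$ to the vertices at distance~$n$ from~$F$, then local finiteness and a diagonal argument would produce $N + 1$ disjoint rays. So, by Menger's theorem, for some~$n$ there is a set~$S$ of at most~$N$ vertices meeting every such path. Let $D$ be the set of vertices joined to~$F$ by a path that avoids~$S$. Then $D$ is finite, and both $F$ and the neighbors of~$D$ lie in $D \cup S$.

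Suppose that $u \in \mathcal{N}$ vanishes on~$S$ and that $u / x$ has a positive maximum over~$D$, attained at~$i$. Since
$$
\sum_{j \neq i} q_{ij} x_j \left( \frac{u_j}{x_j} - \frac{u_i}{x_i} \right) = 0,
$$
every $j$ with $q_{ij} > 0$ lies in~$D$ and also attains the maximum. Irreducibility then forces $D = C$, which is impossible. Applying this to both $u$ and~$-u$, we see that $u$ vanishes on~$D$, hence on~$F$. So the restriction of~$\mathcal{N}$ to any finite set has dimension at most~$N$, and the claim follows.

Because $x_a > 0$, we can choose $F_1 \ni a$, with at most~$N$ elements, so that no nonzero member of~$\mathcal{N}$ vanishes on~$F_1$. Choose $F_2 \ni b$ in the same way for the transpose of~$Q$. If two limit matrices agree on $F_1 \times F_2$, then by the first equation in~\eqref{biharm} they agree on $C \times F_2$, and by the second they agree everywhere. Under the hypothesis of the theorem the limit matrix is thus unique, which is~\eqref{RLP}.
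\end{proof}

\subsection{Graphs with two disjoint rays}

We now prove Theorem~\ref{T:graphs}(b). We add the missing edges as a small perturbation. This preserves the form of~\eqref{formula} but disturbs the cancellation at~$0$, which we restore by adjusting one parameter.

Joining two disjoint rays by a shortest path, and discarding initial segments, produces a two-way infinite path. Identify it with~$\ZZ$, regarded as a subset of the vertex set~$C$ of~$\Gc$. Let $H$ be the matrix on~$\ZZ$ from the proof of Theorem~\ref{T:rates}(b), and keep the notation $\gam$, $W$, $\phi_{\pm}$, $\Ac$, and~$B$ for it. Extend $H$ to a matrix $H^0$ on~$C$ by taking the direct sum with the identity on $C \setminus \ZZ$, and extend $\phi_{\pm}$ by zero. Since $e^{-t} = o(\gam(t))$, the entries of $\gam^0(t) := e^{-t H^0}$ belong to~$\Ac$ and satisfy~\eqref{formula} for all $i, j \in C$.

Put $\omega_i := \sup_{t \geq 0} (\gam^0_{ii}(t) / \gam(t))^{1/2} \in [1, \infty)$ and $G := \int_0^{\infty} \gam^0(t)\,dt$, the integral being taken entrywise. Then
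\begin{equation}
\label{bounds}
\gam^0_{ij}(t) \leq \omega_i \omega_j \gam(t), \qquad G_{ij} \leq \omega_i \omega_j \gamb, \qquad \phi_{\pm}(i) \leq 2 \omega_i.
\end{equation}
The first bound is the Cauchy--Schwarz inequality, and the last follows from~\eqref{formula} and $1/4 \leq W \leq 3/4$. For a matrix~$V$ write $\|V\| := \sum_{i, j} \omega_i |V_{ij}| \omega_j$. This norm dominates the operator norm on $\ell^2(C)$.

\begin{lemma} \label{L:perturb}
Let $V$ be symmetric and entrywise nonnegative, with $\|V\| \leq 1/(2B)$. Then, for all $i, j \in C$,
\begin{equation}
\label{perturbed}
\frac{e^{-t(H^0 - V)}(i, j)}{\gam(t)} = W(t)\, \psi_+(i) \psi_+(j) + (1 - W(t))\, \psi_-(i) \psi_-(j) + o(1),
\end{equation}
where $\psi_{\pm} := \sum_{n \geq 0} (G V)^n \phi_{\pm}$. Each $\psi_{\pm}(i)$ is a continuous function of~$V$ in the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
By~\eqref{bounds}, the $n$th term of the series for $\psi_{\pm}(i)$ is an $n$-linear form in~$V$ of norm at most $2 \omega_i \gamb^n$. Since $\gamb \leq B$, the series converges uniformly, and continuity follows.

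Iterating Duhamel's formula gives
\begin{equation}
\label{dyson}
e^{-t(H^0 - V)}(i, j) = \sum_{n \geq 0}\ \sum V_{i_1 j_1} \cdots V_{i_n j_n}\, \bigl( \gam^0_{i i_1} * \gam^0_{j_1 i_2} * \cdots * \gam^0_{j_n j} \bigr)(t),
\end{equation}
where the inner sum is over $i_1, j_1, \dots, i_n, j_n \in C$ and the term with $n = 0$ is $\gam^0_{ij}(t)$. Divide by $\gam(t)$. In each summand, replace the convolution by the main terms of~\eqref{conv}, and then replace each remaining entry of $\gam^0(t) / \gam(t)$ by the main terms of~\eqref{formula}. This changes each summand by a quantity tending to~$0$. By~\eqref{bounds} and $\gam * \gam \leq B \gam$, both the old and the new summand are bounded, for all~$t$, by
$$
4 (n + 1) B^n \omega_i \omega_j \prod_{l = 1}^n \omega_{i_l} V_{i_l j_l} \omega_{j_l}.
$$
These bounds sum to at most $4 \omega_i \omega_j \sum_n (n + 1) 2^{-n} < \infty$. By dominated convergence the total change tends to~$0$.

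After the replacement, the coefficient of $W(t)$ is
$$
\sum_{n \geq 0} \sum_{l = 0}^n \bigl( (G V)^l \phi_+ \bigr)(i)\, \bigl( (G V)^{n - l} \phi_+ \bigr)(j) = \psi_+(i) \psi_+(j),
$$
where we have used the symmetry of $G$ and~$V$. The coefficient of $1 - W(t)$ is likewise $\psi_-(i) \psi_-(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graphs}(b)]
Choose a symmetric matrix $V^*$ with $\|V^*\| = 1$ that is positive on the edges of~$\Gc$ and zero elsewhere. Let $E_i$ denote the matrix whose only nonzero entry is a~$1$ in position $(i, i)$. Consider
$$
V = \varepsilon \left[ \theta E_1 + (1 - \theta) E_{-1} \right] + \eta V^*, \qquad 0 \leq \theta \leq 1.
$$

First take $\eta = 0$. Since $\phi_+(1) > \phi_-(1)$, we can fix $\varepsilon > 0$ so small that
\begin{equation}
\label{strict1}
\|V\| < 1/(2B) \quad \mbox{and} \quad \psi_+(1) > \psi_-(1) \quad \mbox{for all $\theta \in [0, 1]$}.
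\end{equation}
When $\theta = 1$, summing a geometric series gives
$$
\psi_{\pm}(0) = 1 + \frac{\varepsilon G_{01}}{1 - \varepsilon G_{11}}\, \phi_{\pm}(1).
$$
When $\theta = 0$, the same formula holds with state~$-1$ in place of state~$1$. Hence
\begin{equation}
\label{strict2}
\psi_+(0) > \psi_-(0) \ \mbox{ at $\theta = 1$}, \qquad \psi_+(0) < \psi_-(0) \ \mbox{ at $\theta = 0$}.
\end{equation}

By continuity and the compactness of $[0, 1]$, we can fix $\eta > 0$ so small that \eqref{strict1} and~\eqref{strict2} still hold. The intermediate value theorem then provides a~$\theta$ with $\psi_+(0) = \psi_-(0) \geq 1$. For this choice, $H^0 - V$ is admissible and its graph is exactly~$\Gc$. By~\eqref{perturbed},
$$
e^{-t(H^0 - V)}(0, 0) \sim \psi_+(0)^2\, \gam(t) \sim c\, r(t)
$$
for some $c > 0$. So $H^0 - V$ is regular, and Lemma~\ref{L:chain} turns it into a reversible chain with bounded rates, decay parameter~$\gl$, transition graph~$\Gc$, and $g_{00} \sim c\,r$. For this chain,
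$$
g_{11}(t) / \gam(t) = W(t)\, \psi_+(1)^2 + (1 - W(t))\, \psi_-(1)^2 + o(1),
$$
with $\psi_+(1) > \psi_-(1) > 0$. By~\eqref{osc} and the last step in the proof of Theorem~\ref{T:rates}(b), the function $g_{11}$ is not regularly varying. Take $a = 0$ and $b = 1$.
\end{proof}

\end{document}
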